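\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\bp}{\boldsymbol{p}}

\title[Counting solutions of Toda systems on flat tori]{Counting solutions of
$\mathrm{SU}(n)$ Toda systems on flat tori by apparent singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $\mathrm{SU}(n)$ Toda system on a flat torus with singular sources of
non-critical integer strengths.
We show that the number of solutions, counted with multiplicities, is $1/n$ times
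the product of the dimensions of the representations attached to the sources.
For $n=3$, Chen and Lin found this number as an upper bound and expected it to be sharp.
For every $n$, we prove that it is the exact number of solutions for generic data
if the representations have no multiple weights.
We prove the same for arbitrary strengths if the number of simple sources
exceeds a bound independent of the strengths.
\end{abstract}

\maketitle

\section{Introduction}

The $\mathrm{SU}(n)$ Toda system is the system of Pl\"ucker equations of a
holomorphic curve in $\PP^{n-1}$, and its singular sources of integer strengths are the
ramification points of the curve (see \cite{JW} and \cite{LWY}).
For $n=2$ it is the Liouville equation of spherical metrics with conical points.
On a flat torus, the problem is called non-critical when a certain weighted sum of the
strengths is prime to $n$.
We are interested in the exact number of solutions in this case.

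For $n=2$, the topological degree was computed by C.-C.~Chen and Lin \cite{CL-degree}.
Chai, Lin and Wang \cite{CLW} identified the solutions with Lam\'e-type equations
without logarithmic solutions.
For later developments, see \cite{EMP} and \cite{CWW}.
For $n=3$, solutions exist by a theorem of Battaglia, Jevnikar, Malchiodi and Ruiz \cite{BJMR}.
Z.~Chen and Lin \cite{CL} combined a priori estimates with B\'ezout's theorem and proved that
the number of solutions is at most
\begin{equation}\label{eq:CL}
\frac13\prod_{k=1}^m
\frac{(\gamma_{1,k}+1)(\gamma_{2,k}+1)(\gamma_{1,k}+\gamma_{2,k}+2)}{2},
\end{equation}
where $\gamma_{1,k},\gamma_{2,k}$ are the strengths at the $k$-th source.
On the basis of several examples, they expected this bound to be sharp.

In this paper, we count the solutions with multiplicities for every $n$,
without a priori estimates.
Then we prove the sharpness for two large classes of strengths.
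We do not prove it for all strengths, and we indicate below what remains open.

\subsection{Toda systems with integer sources}

Fix $n\ge2$ and $m\ge1$. For $\tau$ in the upper half plane $\mathbb{H}$, put
$\Gamma=\Z+\tau\Z$ and $E_\tau=\C/\Gamma$. Our parameter space is the connected manifold
\[
T:=\{(\tau,\bp)\in\mathbb{H}\times\C^m \mid p_k-p_l\notin\Gamma \text{ for } k\ne l\}.
\]
Let $\gamma_{i,k}$ ($1\le i\le n-1$, $1\le k\le m$) be non-negative integers.
We consider the system
\begin{equation}\label{eq:toda}
\Delta u_i+2e^{u_i}-e^{u_{i-1}}-e^{u_{i+1}}=4\pi\sum_{k=1}^m\gamma_{i,k}\,\delta_{p_k}
\qquad(1\le i\le n-1)
\end{equation}
on $E_\tau$, where $e^{u_0}=e^{u_n}=0$.
A solution is a tuple of real functions, smooth outside the sources, such that
$u_i-2\gamma_{i,k}\log|z-p_k|$ is bounded near $p_k$.

We define integers $a_{k,1}<\dots<a_{k,n}$ and a partition $\lambda_k$ by
\[
a_{k,1}=0,\qquad a_{k,i+1}-a_{k,i}=\gamma_{i,k}+1,\qquad
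\lambda_k=(a_{k,n}-n+1,\ \dots,\ a_{k,2}-1,\ 0).
\]
Put $d_k:=|\lambda_k|=\sum_i(n-i)\gamma_{i,k}$ and $d:=\sum_kd_k$.
Throughout the paper, we assume the \emph{non-criticality condition}
\begin{equation}\label{eq:noncritical}
\gcd(d,n)=1.
\end{equation}
For $n=3$, this is the condition $\sum_k\gamma_{1,k}\not\equiv\sum_k\gamma_{2,k}\pmod 3$ of \cite{CL}.

Let $V_\lambda$ be the irreducible representation of $\mathrm{GL}_n(\C)$ with highest weight
$\lambda$, and let $\mathrm{wt}(\lambda)\subset\Z_{\ge0}^n$ be the set of its weights.
We set
\[
N:=\frac1n\prod_{k=1}^m\dim V_{\lambda_k}
=\frac1n\prod_{k=1}^m\ \prod_{i<l}\frac{a_{k,l}-a_{k,i}}{l-i}.
\]
For $n=3$, this is \eqref{eq:CL}.

\subsection{Main results}

\begin{Thm}\label{thm:count}
For every $(\tau,\bp)\in T$, the solutions of \eqref{eq:toda} are in bijection with the points
of a finite scheme of length $N$.
In particular, there are at least one and at most $N$ solutions.

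Let $N_{\mathrm{gen}}$ be the maximum over $T$ of the number of solutions.
There are exactly $N_{\mathrm{gen}}$ solutions outside a proper analytic subset of $T$.
If $m=1$, only finitely many isomorphism classes of tori are exceptional.
\end{Thm}

Thus the expectation of Chen and Lin is that $N_{\mathrm{gen}}=N$.

\begin{Thm}\label{thm:weights}
We have $N_{\mathrm{gen}}\ge\frac1n\prod_k\#\mathrm{wt}(\lambda_k)$.
In particular, $N_{\mathrm{gen}}=N$ if, for each $k$, the vector
$(\gamma_{1,k},\dots,\gamma_{n-1,k})$ has one of the forms
\[
(\gamma,0,\dots,0),\qquad(0,\dots,0,\gamma),\qquad(0,\dots,0,1,0,\dots,0),
\]
where $\gamma\ge0$ is arbitrary.
\end{Thm}

For $n=3$, this covers all systems in which the two equations have no common source.
The next theorem has no restriction on the strengths.
We call the source $p_k$ \emph{simple} if $\lambda_k=(1,0,\dots,0)$, that is,
$(\gamma_{1,k},\dots,\gamma_{n-1,k})=(0,\dots,0,1)$.

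\begin{Thm}\label{thm:simple}
Let $p_1,\dots,p_{m_0}$ be sources of arbitrary strengths.
Assume that the remaining $r=m-m_0$ sources are simple and that
\[
r\ge n(n-1)m_0+n+1.
\]
Then $N_{\mathrm{gen}}=N$.
More precisely, for every $\tau$ and every position of $p_1,\dots,p_{m_0}$,
the system \eqref{eq:toda} has exactly $N$ solutions for all $(p_{m_0+1},\dots,p_m)$
outside a proper analytic subset.
\end{Thm}

The equality $N_{\mathrm{gen}}=N$ remains open in general when some $V_{\lambda_k}$ has
multiple weights and there are few simple sources.
We prove it for one infinite family of this kind in Section \ref{sec:example2}.

The reduction to a weighted B\'ezout count follows the method of \cite{CL}.
The degeneration and the Schubert calculus that we use are modeled on the theory of ramified
linear series of Eisenbud and Harris \cite{EH}.
On $\PP^1$, the corresponding transversality theorem is due to
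Mukhin, Tarasov and Varchenko \cite{MTV}, who use the Gaudin model.
The space $\bigotimes_kV_{\lambda_k}$ is the space of states of the elliptic Gaudin model
(see \cite{KT}), which suggests the value of $N$.
Our proofs do not use these models.

In Section \ref{sec:operators}, we replace the solutions by differential operators with
apparent singularities.
In Section \ref{sec:equations}, we show that the equations for these operators have no
solution at infinity, and we prove Theorem \ref{thm:count}.
In Section \ref{sec:degeneration}, we degenerate the torus to a cycle of rational curves and
prove Theorem \ref{thm:weights}.
In Section \ref{sec:simple}, we prove Theorem \ref{thm:simple} by a vanishing theorem on $E_\tau$.
Section \ref{sec:examples} contains two examples.

\section{Differential operators with apparent singularities}\label{sec:operators}

The correspondence in this section is essentially known (see \cite{JW}, \cite{LWY},
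and \cite{CL} for $n=3$). We include the argument for the reader's convenience.
We write $\partial=\partial/\partial z$ and $\ii=\sqrt{-1}$.

\subsection{Holomorphic curves}

Let $F$ be a holomorphic map to $\C^n$ with linearly independent components.
The orders at a point $p$ of the nonzero linear combinations of the components form a sequence
$a_1<\dots<a_n$, called the \emph{vanishing sequence}.
Put $\Lambda_0=1$ and $\Lambda_i=F\wedge F'\wedge\dots\wedge F^{(i-1)}$.
Then $\Lambda_i$ has order $\sum_{j\le i}(a_j-j+1)$ at $p$, and $\Lambda_n$ is the Wronskian $\Wr(F)$.

\begin{Def}
An entire map $F\colon\C\to\C^n$ with linearly independent components is \emph{admissible}
if its vanishing sequence is $(a_{k,1},\dots,a_{k,n})$ at the points of $p_k+\Gamma$, and is
$(0,1,\dots,n-1)$ at all other points.
\end{Def}

For an admissible $F$, we set
\begin{equation}\label{eq:plucker}
e^{u_i}=4\,\frac{|\Lambda_{i-1}|^2|\Lambda_{i+1}|^2}{|\Lambda_i|^4}.
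\end{equation}
By Pl\"ucker's formula, the right hand side equals $\Delta\log|\Lambda_i|^2$ outside the sources.
Hence $u$ solves the pull-back of \eqref{eq:toda} to $\C$.
It does not change if $F$ is replaced by $gUF$, where $g$ is an entire function without zeros and
$U$ is a constant unitary matrix.

\begin{Lem}\label{lem:curve}
Every solution of the pull-back of \eqref{eq:toda} to $\C$ is given by \eqref{eq:plucker}
for an admissible $F$, which is unique up to $F\mapsto gUF$.
\end{Lem}

\begin{proof}
Take entire functions $\varphi_i$ with divisors $\sum_k\gamma_{i,k}(p_k+\Gamma)$.
Define $\eta_1,\dots,\eta_n$ by $\sum_j\eta_j=0$ and
$e^{u_i}=4|\varphi_i|^2e^{\eta_{i+1}-\eta_i}$.
These functions are locally bounded and satisfy $\Delta\eta_j=e^{u_j}-e^{u_{j-1}}$.
So they are smooth on $\C$ by elliptic regularity.
The same equations are the integrability condition of the linear system
\[
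\partial e_j=(\partial\eta_j)e_j+\varphi_je_{j+1},\qquad
\bar\partial e_j=-\overline{\varphi_{j-1}}\,e^{\eta_j-\eta_{j-1}}e_{j-1}
\qquad(\varphi_0=\varphi_n=0)
\]
for a frame $e_1,\dots,e_n$ of $\C^n$.
This system preserves the relations $\langle e_j,e_l\rangle=\delta_{jl}e^{\eta_j}$.
Take a solution on $\C$ satisfying them, and put $F=e_1$.
Then $F$ is entire and
$\Lambda_i=\varphi_1^{i-1}\varphi_2^{i-2}\cdots\varphi_{i-1}\,e_1\wedge\dots\wedge e_i$.
Hence $F$ is admissible and satisfies \eqref{eq:plucker}.

The function $e^{u_1}$ determines the pull-back of the Fubini--Study metric.
By Calabi's rigidity theorem \cite{Calabi}, this metric determines a linearly non-degenerate curve
in $\PP^{n-1}$ up to a unitary transformation.
\end{proof}

\subsection{Monodromy}

\begin{Lem}\label{lem:monodromy}
Let $F$ be admissible. Assume that $F(z+\omega)=e^{\alpha_\omega(z)}M_\omega F(z)$ for
$\omega=1,\tau$, where $\alpha_\omega$ is entire and $M_\omega\in\mathrm{SL}_n(\C)$. Then
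\begin{equation}\label{eq:heisenberg}
M_1M_\tau=e^{-2\pi\ii d/n}M_\tau M_1.
\end{equation}
Any two matrices in $\mathrm{SL}_n(\C)$ satisfying \eqref{eq:heisenberg}
generate a finite group which acts irreducibly on $\C^n$.
\end{Lem}

\begin{proof}
Put $\kappa(z)=\alpha_\tau(z+1)-\alpha_\tau(z)-\alpha_1(z+\tau)+\alpha_1(z)$.
Computing $F(z+1+\tau)$ in two ways, we get $M_1M_\tau F=e^{\kappa}M_\tau M_1F$.
A constant matrix has finitely many eigenvalues, so $\kappa$ is constant.
Since the values of $F$ span $\C^n$, we have $M_1M_\tau=e^\kappa M_\tau M_1$.
The function $\Wr(F)$ has the multipliers $e^{n\alpha_\omega}$ and has $d$ zeros in a period
parallelogram. The argument principle gives $2\pi\ii d=-n\kappa$, which proves \eqref{eq:heisenberg}.

By \eqref{eq:noncritical}, $\zeta=e^{-2\pi\ii d/n}$ is a primitive $n$-th root of unity.
Taking determinants on an invariant subspace of dimension $s$, we get $\zeta^s=1$.
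Hence the action is irreducible.
The matrices $M_1^n$ and $M_\tau^n$ commute with both generators, so they are scalars of
determinant $1$. Therefore the group is finite.
\end{proof}

\subsection{The set of operators}

We consider operators of the form
\begin{equation}\label{eq:L}
L=\partial^n+\sum_{j=2}^nW_j(z)\,\partial^{n-j}.
\end{equation}

\begin{Def}
We say that $L$ has an \emph{apparent singularity of type $\lambda_k$} at $p$ if it has solutions
$(z-p)^{-d_k/n}f_i(z)$ ($1\le i\le n$), where $f_i$ is holomorphic of order $a_{k,i}$ at $p$.
Let $\Op(\tau,\bp)$ be the set of operators \eqref{eq:L} whose coefficients are elliptic functions
on $E_\tau$, holomorphic outside the sources, and which have an apparent singularity of type
$\lambda_k$ at $p_k$ for each $k$.
\end{Def}

For an admissible $F$, let $L_F$ be the monic operator of order $n$ which annihilates the
components of $\Wr(F)^{-1/n}F$.
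These components have constant Wronskian, so $L_F$ has the form \eqref{eq:L}.

\begin{Prop}\label{prop:bijection}
The assignment $u\mapsto L_F$, with $F$ as in Lemma \ref{lem:curve},
is a bijection from the set of solutions of \eqref{eq:toda} onto $\Op(\tau,\bp)$.
\end{Prop}

\begin{proof}
If $u$ is doubly periodic, then $F(z+\omega)=e^{\alpha_\omega(z)}M_\omega F(z)$ with
$M_\omega\in\mathrm{SU}(n)$ by Lemma \ref{lem:curve}.
So $L_F$ belongs to $\Op(\tau,\bp)$, and it depends only on $u$.

Conversely, let $L\in\Op(\tau,\bp)$, and let $\sigma$ be an entire function with divisor
$\sum_kd_k(p_k+\Gamma)$.
If we multiply a basis of solutions of $L$ by $\sigma^{1/n}$, we obtain an admissible $F$ with $L_F=L$.
Since $L$ is doubly periodic, $F$ satisfies the assumption of Lemma \ref{lem:monodromy}.
A finite irreducible group preserves a positive Hermitian form, unique up to a scalar.
Hence we may choose the basis so that $M_1$ and $M_\tau$ are unitary, and this choice is unique up to
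a scalar multiple of a unitary matrix.
Then \eqref{eq:plucker} defines a solution on $E_\tau$ which depends only on $L$.
The two constructions are inverse to each other.
\end{proof}

\section{Algebraic equations for the accessory parameters}\label{sec:equations}

In this section, we describe $\Op(\tau,\bp)$ by as many polynomial equations as unknowns.
The main point is Proposition \ref{prop:infinity}, where the non-criticality condition
excludes solutions at infinity.

\subsection{Local equations}

Let $L$ have a regular singularity at $z=0$, and write $W_j=\sum_{s\ge0}w_{j,s}z^{s-j}$.
We give $w_{j,s}$ the weight $s$.
The numbers $\rho_i=a_{k,i}-d_k/n$ have the sum $\binom n2$.
So there are unique values of $w_{2,0},\dots,w_{n,0}$ for which the exponents of $L$ are
$\rho_1,\dots,\rho_n$. We denote these values by $c_{j,k,0}$.

\begin{Lem}\label{lem:frobenius}
Assume that $w_{j,0}=c_{j,k,0}$ for all $j$.
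There are weighted homogeneous polynomials $R_{k,i,l}$ $(1\le i<l\le n)$ of weight $a_{k,l}-a_{k,i}$
in the $w_{j,s}$ $(s\ge1)$ such that $L$ has an apparent singularity of type $\lambda_k$ at $0$
if and only if all of them vanish.
\end{Lem}

\begin{proof}
We use the method of Frobenius.
Write $z^nL=\sum_{s\ge0}z^sQ_s(z\partial)$.
Then $Q_0$ has the roots $\rho_i$, and for $s\ge1$ the coefficients of $Q_s$ are linear forms
in the $w_{j,s}$.
A series $\sum_{t\ge0}b_tz^{\rho_i+t}$ with $b_0=1$ is a solution if and only if
\[
Q_0(\rho_i+t)\,b_t=-\sum_{s=1}^tQ_s(\rho_i+t-s)\,b_{t-s}\qquad(t\ge1).
\]
If $t=a_{k,l}-a_{k,i}$, we put $b_t=0$ and define $R_{k,i,l}$ as the right hand side.
Otherwise we solve for $b_t$. By induction, $b_t$ is homogeneous of weight $t$.

If all $R_{k,i,l}$ vanish, we obtain the required solutions, which converge because the
singularity is regular.
Conversely, at an apparent singularity we can normalize the $i$-th solution so that the
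coefficients of $z^{\rho_l}$ vanish for $l>i$. Then $R_{k,i,l}=0$.
\end{proof}

\subsection{Global equations}

Let $\psi_1$ be the logarithmic derivative of the odd Jacobi theta function.
It satisfies $\psi_1(z+1)=\psi_1(z)$ and $\psi_1(z+\tau)=\psi_1(z)-2\pi\ii$.
With $q=e^{2\pi\ii\tau}$, we have
\begin{equation}\label{eq:psi}
\psi_1(z)=\pi\cot\pi z+4\pi\sum_{t\ge1}\frac{q^t}{1-q^t}\sin2\pi tz
\qquad(|\mathrm{Im}\,z|<\mathrm{Im}\,\tau).
\end{equation}
Put $\psi_s=(-\partial)^{s-1}\psi_1/(s-1)!$, so that $\psi_s-z^{-s}$ is holomorphic at $0$.
By Fuchs' criterion, the coefficients of any $L\in\Op(\tau,\bp)$ can be written uniquely as
\begin{equation}\label{eq:W}
W_j=B_j+\sum_{k=1}^m\sum_{s=0}^{j-1}c_{j,k,s}\,\psi_{j-s}(z-p_k),
\qquad\sum_{k=1}^mc_{j,k,j-1}=0.
\end{equation}

Let $\mathcal{A}$ be the vector space of tuples $(B_j,c_{j,k,s})$, with $2\le j\le n$ and
$1\le s\le j-1$, which satisfy the linear relations in \eqref{eq:W}.
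We give $B_j$ the weight $j$ and $c_{j,k,s}$ the weight $s$.
After eliminating $c_{j,m,j-1}$, we have $m\binom n2$ coordinates on $\mathcal{A}$.
The product of their weights is
\begin{equation}\label{eq:weights}
\prod_{j=2}^n\frac{j}{j-1}\,\bigl((j-1)!\bigr)^m=n\prod_{i<l}(l-i)^m.
\end{equation}
We substitute the Laurent coefficients of \eqref{eq:W} at $p_k$ into $R_{k,i,l}$.
This gives $m\binom n2$ polynomials $P_{k,i,l}$ on $\mathcal{A}$, which depend holomorphically on
$(\tau,\bp)$. Their common zero set is $\Op(\tau,\bp)$.

At $p_k$ we have $w_{j,s}=c_{j,k,s}$ for $s<j$.
The quantities $w_{j,j}-B_j$ and $w_{j,s}$ ($s>j$) involve only terms of weight at most $j-1$.
Hence $P_{k,i,l}$ has weight at most $a_{k,l}-a_{k,i}$, and its part $P^\infty_{k,i,l}$ of this weight
is the value of $R_{k,i,l}$ on the operator
\[
L_k^\infty:=\partial^n+\sum_{j=2}^n\Bigl(B_j+\sum_{s=0}^{j-1}c_{j,k,s}z^{s-j}\Bigr)\partial^{n-j}.
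\]
In particular, $P^\infty_{k,i,l}$ is independent of $(\tau,\bp)$.

\subsection{Absence of solutions at infinity}

We use Halphen's theorem \cite[Section 15.5]{Ince}:
if a monic linear differential operator has rational coefficients which are bounded at infinity,
and all its solutions are meromorphic on $\C$, then it has a basis of solutions of the form
$e^{bz}f(z)$ with $f$ rational.

\begin{Prop}\label{prop:infinity}
The origin is the only common zero of the polynomials $P^\infty_{k,i,l}$ in $\mathcal{A}$.
\end{Prop}

\begin{proof}
Take a common zero. Then each $L_k^\infty$ has an apparent singularity of type $\lambda_k$ at $0$.
So the space $U_k:=z^{d_k/n}\ker L_k^\infty$ consists of entire functions.
By Halphen's theorem, it has a basis $e^{b_{k,i}z}f_{k,i}(z)$ with polynomials $f_{k,i}$.

First we show that all $B_j$ vanish.
Let $D_i$ be the Wronskian of the first $i$ elements of the corresponding basis of $\ker L_k^\infty$,
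and put $D_0=1$. We have the factorization
\[
L_k^\infty=(\partial-\beta_n)\cdots(\partial-\beta_1),\qquad\beta_i=\partial\log(D_i/D_{i-1}).
\]
The function $D_i$ is the product of $e^{(b_{k,1}+\dots+b_{k,i})z}z^{-id_k/n}$ and a nonzero polynomial.
Hence there are integers $t_{k,i}$ such that
\[
\beta_i=b_{k,i}+\frac{t_{k,i}-d_k/n}{z}+O(z^{-2})\qquad(z\to\infty).
\]
All derivatives of $\beta_i$ are $O(z^{-2})$.
So, modulo $O(z^{-2})$, the coefficients of $L_k^\infty$ are those of the polynomial $\prod_i(X-\beta_i)$.
Put $\chi(X)=X^n+\sum_jB_jX^{n-j}$. Comparing the terms in $z^0$ and $z^{-1}$, we get
\[
\chi(X)=\prod_{i=1}^n(X-b_{k,i}),\qquad
\frac{\sum_jc_{j,k,j-1}X^{n-j}}{\chi(X)}=-\sum_{i=1}^n\frac{t_{k,i}-d_k/n}{X-b_{k,i}}.
\]
We sum the second identity over $k$. The left hand side becomes zero by \eqref{eq:W}.
Let $b$ be a root of $\chi$ of multiplicity $n_b$.
Taking the residue at $b$, we find that $n_bd/n$ is an integer.
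By \eqref{eq:noncritical}, we have $n_b=n$.
Since $\chi$ has no term $X^{n-1}$, we conclude that $\chi=X^n$.

Thus $U_k$ is a space of polynomials.
Let $\delta_1<\dots<\delta_n$ be the degrees of its nonzero elements.
The elements of degree at most $\delta_i$ form a subspace of dimension $i$, and those of order at least
$a_{k,i}$ at $0$ form a subspace of dimension $n-i+1$.
These subspaces have a common nonzero element $g_i$. In particular $\delta_i\ge a_{k,i}$.
The Wronskian of $U_k$ is a constant multiple of $z^{d_k}$, so
\[
\sum_i(\delta_i-i+1)=d_k=\sum_i(a_{k,i}-i+1).
\]
Hence $\delta_i=a_{k,i}$, and $g_i$ is a multiple of $z^{a_{k,i}}$.
Therefore $L_k^\infty$ is an Euler operator, that is, $c_{j,k,s}=0$ for $s\ge1$.
\end{proof}

\subsection{The number of solutions with multiplicities}

\begin{Lem}\label{lem:bezout}
Let $x_1,\dots,x_M$ be variables of positive integer weights $w_1,\dots,w_M$.
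Let $P_1^\infty,\dots,P_M^\infty$ be homogeneous of positive weights $e_1,\dots,e_M$,
with no common zero except the origin.
Let $\mathcal{P}$ be the affine space of tuples $P=(P_1,\dots,P_M)$ such that all terms of
$P_i-P_i^\infty$ have weight less than $e_i$.
\begin{itemize}
\item[(1)] For $P\in\mathcal{P}$, the algebra $\C[x]/(P)$ has dimension $\prod_ie_i/\prod_iw_i$.
\item[(2)] For each integer $N'$, the tuples with fewer than $N'$ distinct common zeros form a
Zariski closed subset of $\mathcal{P}$.
\end{itemize}
\end{Lem}

\begin{proof}
The substitution $x_i=y_i^{w_i}$ gives equations of degrees $e_i$ with no solution on the hyperplane at
infinity. By B\'ezout's theorem, they define an algebra of dimension $\prod e_i$.
This algebra is free of rank $\prod w_i$ over $\C[x]/(P)$, which proves (1).

Choose monomials which form a basis of $\C[x]/(P^\infty)$.
By induction on the weight, any monomial is congruent modulo $(P)$ to a linear combination of them,
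with coefficients which are polynomial functions on $\mathcal{P}$.
By (1), they form a basis of $\C[x]/(P)$ for every $P$.
So the matrix of the trace form of this algebra depends polynomially on $P$.
Its rank is the number of distinct common zeros, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
By Proposition \ref{prop:infinity}, Lemma \ref{lem:bezout} applies to the polynomials $P_{k,i,l}$.
By \eqref{eq:weights}, they define a scheme of length
\[
\frac{\prod_k\prod_{i<l}(a_{k,l}-a_{k,i})}{n\prod_{i<l}(l-i)^m}=N.
\]
Its points correspond to the solutions by Proposition \ref{prop:bijection}.
By Lemma \ref{lem:bezout} (2), the locus with fewer than $N_{\mathrm{gen}}$ solutions is a proper
analytic subset of $T$.

Let $m=1$. Then $\psi_1$ does not occur in \eqref{eq:W}, and we may replace $\psi_2$ by the Weierstrass
function $\wp$. The equations become polynomial in the invariants $g_2,g_3$, with the same leading parts.
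So the exceptional tori lie in a proper algebraic subset of the $(g_2,g_3)$-plane.
Each isomorphism class of tori is an irreducible curve in this plane, on which the number of solutions is
constant. Hence only finitely many classes are exceptional.
\end{proof}

\section{Degeneration to a cycle of rational curves}\label{sec:degeneration}

In this section, we put $p_k=k\tau/m$ and let $\mathrm{Im}\,\tau\to\infty$.
We construct a solution of the limit equations from each tuple of weights.
We use the coordinate $x=e^{-2\pi\ii z}$, and we write $x^\alpha=e^{-2\pi\ii\alpha z}$.

\subsection{The limit equations}

\begin{Def}
A \emph{trigonometric operator of type $\lambda_k$} is an operator \eqref{eq:L} with an apparent
singularity of type $\lambda_k$ at $z=0$, whose coefficients are rational functions of $x$ with no pole
on $\PP^1\setminus\{1\}$.
A \emph{chain} is a tuple $(L_1,\dots,L_m)$ of trigonometric operators of types
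$\lambda_1,\dots,\lambda_m$ such that the coefficients of $L_k$ at $x=\infty$ are equal to those of
$L_{k+1}$ at $x=0$. Here $L_{m+1}=L_1$.
\end{Def}

\begin{Lem}\label{lem:chains}
The number of chains is at most $N_{\mathrm{gen}}$.
\end{Lem}

\begin{proof}
By \eqref{eq:psi}, the function $\psi_1(z+p_k-p_l)$ tends to $-\pi\ii$ if $l<k$, to $\pi\ii$ if $l>k$,
and to $\psi_1^0(z):=\pi\cot\pi z$ if $l=k$. The differences tend to zero uniformly near $z=0$.
Define $\psi_s^0$ from $\psi_1^0$ as before, and put $C_{j,k}=c_{j,k,j-1}$.
Then $P_{k,i,l}$ converges to the value $P^0_{k,i,l}$ of $R_{k,i,l}$ on the operator with coefficients
\begin{equation}\label{eq:limit}
W_{j,k}=B_j+\pi\ii\Bigl(\sum_{l>k}C_{j,l}-\sum_{l<k}C_{j,l}\Bigr)
+\sum_{s=0}^{j-1}c_{j,k,s}\,\psi^0_{j-s}(z).
\end{equation}
The leading parts are unchanged.
By Lemma \ref{lem:bezout} (2), the polynomials $P^0_{k,i,l}$ have at most $N_{\mathrm{gen}}$ common zeros.

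Now take a chain, and let $W_{j,k}$ be the coefficients of $L_k$.
Define $c_{j,k,s}$ by the principal parts at $z=0$, and put $B_j=W_{j,1}|_{x=0}$.
The function $W_{j,k}-\sum_sc_{j,k,s}\psi^0_{j-s}$ is rational in $x$ without poles, so it is constant.
The function $\psi_1^0$ takes the values $\pi\ii$ at $x=0$ and $-\pi\ii$ at $x=\infty$, and the other
$\psi^0_s$ vanish at both points. Hence
\[
W_{j,k}|_{x=0}-W_{j,k}|_{x=\infty}=2\pi\ii\,C_{j,k}.
\]
The matching conditions now give $\sum_kC_{j,k}=0$ and \eqref{eq:limit}.
Thus distinct chains give distinct common zeros of the $P^0_{k,i,l}$ in $\mathcal{A}$.
\end{proof}

\subsection{Construction of trigonometric operators}

Let $\lambda=\lambda_k$ and $M>a_{k,n}$.
The $n$-dimensional subspaces of $\C[z]/(z^M)$ whose vanishing sequence is termwise at least
$(a_{k,1},\dots,a_{k,n})$ form a Schubert variety $\Omega_\lambda$ of codimension $|\lambda|$ in the
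Grassmannian. The locus where equality holds is its open Schubert cell.
By Giambelli's formula \cite[Section 14.7]{Fulton}, we have
\begin{equation}\label{eq:giambelli}
[\Omega_\lambda]=s_\lambda(h_1,\dots,h_n).
\end{equation}
Here $h_1,\dots,h_n$ are the Chern roots of the dual of the tautological subbundle, and the Schur
polynomial $s_\lambda$ is the character of $V_\lambda$.

\begin{Lem}\label{lem:trig}
Let $\nu\in\mathrm{wt}(\lambda_k)$.
Let $\mu\in\mathbb{Q}^n$ satisfy $\sum_i\mu_i=0$ and $\mu_i-\mu_j\notin\Z$ for $i\neq j$.
Let $H_i$ be the span of the functions $x^{\mu_i+s}$ $(0\le s\le\nu_i)$.
\begin{itemize}
\item[(1)] There are nonzero $f_i\in H_i$ such that the vanishing sequence of $(f_1,\dots,f_n)$ at $z=0$
is termwise at least $(a_{k,1},\dots,a_{k,n})$.
\item[(2)] For any such $f_i$, the functions $(1-x)^{-d_k/n}f_i$ form a basis of solutions of a
trigonometric operator $L$ of type $\lambda_k$.
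The polynomial $X^n+\sum_jW_jX^{n-j}$ has the roots $-2\pi\ii\mu_i$ at $x=0$, and the roots
$-2\pi\ii(\mu_i+\nu_i-d_k/n)$ at $x=\infty$.
\item[(3)] The operator $L$ determines the unordered set of pairs $(\mu_i,\nu_i)$.
\end{itemize}
\end{Lem}

\begin{proof}
The space $H=\bigoplus_iH_i$ is spanned by $M=d_k+n$ distinct exponential functions of $z$.
By Vandermonde's determinant, the Taylor expansion identifies $H$ with $\C[z]/(z^M)$.
Consider the map from $\prod_i\PP(H_i)=\prod_i\PP^{\nu_i}$ to the Grassmannian which sends $n$ lines to
their sum. The $h_i$ pull back to the hyperplane classes of the factors.
So the pull-back of $[\Omega_{\lambda_k}]$ has degree equal to the coefficient of $\prod_ih_i^{\nu_i}$ in
$s_{\lambda_k}$. This is the multiplicity of the weight $\nu$, which is positive.
Hence the image meets $\Omega_{\lambda_k}$, which proves (1).

The Wronskian of the $f_i$ with respect to $z$ is a nonzero polynomial in $x$ of degree at most
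$\sum_i\nu_i=d_k$. Its order at $x=1$ is at least $d_k$.
So it is a constant multiple of $(1-x)^{d_k}$.
It follows that the vanishing sequence is exactly $(a_{k,1},\dots,a_{k,n})$, and that both $x^{\mu_i}$ and
$x^{\mu_i+\nu_i}$ occur in $f_i$.

The functions $y_i=(1-x)^{-d_k/n}f_i$ have a nonzero constant Wronskian.
Hence their operator $L$ has the form \eqref{eq:L} and is regular for $x\ne0,1,\infty$.
Its coefficients are determined by the linear equations
\[
\frac{y_i^{(n)}}{y_i}+\sum_jW_j\frac{y_i^{(n-j)}}{y_i}=0\qquad(1\le i\le n).
\]
The functions $y_i^{(j)}/y_i$ are rational in $x$.
Their values at $0$ and $\infty$ are the $j$-th powers of the numbers listed in (2), and the numbers in each
list are distinct. By Cramer's rule, the $W_j$ are rational and finite at $0$ and $\infty$, and (2) follows.

Finally, the lines $\C f_i$ are the eigenlines of $z\mapsto z+1$ on $(1-x)^{d_k/n}\ker L$.
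The lowest and the highest exponents of $f_i$ are $\mu_i$ and $\mu_i+\nu_i$. This proves (3).
\end{proof}

\subsection{Construction of chains}\label{sec:closing}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
Take $\nu^{(k)}\in\mathrm{wt}(\lambda_k)$ for each $k$, and put $\nu=\sum_k\nu^{(k)}$.
Since $\sum_i\nu_i=d$, there is a unique $\mu\in\mathbb{Q}^n$ such that
\begin{equation}\label{eq:mu}
\sum_i\mu_i=0,\qquad\mu_{i+1}-\mu_i=\nu_i-\frac dn\qquad(i\in\Z/n\Z).
\end{equation}
Define $\mu^{(1)}=\mu$ and $\mu_i^{(k+1)}=\mu_i^{(k)}+\nu_i^{(k)}-d_k/n$.
Then $\sum_i\mu^{(k)}_i=0$ and
\begin{equation}\label{eq:classes}
\mu_i^{(k)}-\mu_j^{(k)}\equiv(j-i)\frac dn\pmod\Z.
\end{equation}
By \eqref{eq:noncritical}, this is not an integer for $i\ne j$.
So Lemma \ref{lem:trig} gives an operator $L_k$ for the data $(\mu^{(k)},\nu^{(k)})$.
By \eqref{eq:mu}, we have $\mu_i^{(m+1)}=\mu_{i+1}^{(1)}$.
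Hence $(L_1,\dots,L_m)$ is a chain by Lemma \ref{lem:trig} (2).

We claim that a given chain arises from at most $n$ tuples $(\nu^{(1)},\dots,\nu^{(m)})$.
The chain determines the set $\{\mu_1,\dots,\mu_n\}$.
There are $n$ choices for $\mu_1$, and then \eqref{eq:classes} determines the vector $\mu^{(1)}$.
By Lemma \ref{lem:trig} (3), we recover $\nu^{(1)},\mu^{(2)},\nu^{(2)},\dots$ successively.
This proves the claim. By Lemma \ref{lem:chains}, we obtain the inequality of the theorem.

For the three forms of the strengths, the restriction of $V_{\lambda_k}$ to $\mathrm{SL}_n(\C)$ is the dual
of a symmetric power, a symmetric power, or an exterior power of $\C^n$.
All weights of these representations have multiplicity one, so the lower bound equals $N$.
\end{proof}

\section{Systems with simple sources}\label{sec:simple}

In this section, we prove Theorem \ref{thm:simple}.
We fix $\tau$ and $p_1,\dots,p_{m_0}$, and we put $D_0=\sum_{k\le m_0}d_kp_k$.
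Thus $d=\deg D_0+r$.
We impose Schubert conditions at these points on a projective space of theta functions,
and we show that the intersection is generically transversal.

\subsection{Vector-valued theta functions}

Choose $M_1,M_\tau\in\mathrm{SL}_n(\C)$ satisfying \eqref{eq:heisenberg}, for example suitable multiples
of a diagonal matrix and of a cyclic permutation matrix. The rules
\[
F(z+1)=M_1F(z),\qquad F(z+\tau)=e^{-2\pi\ii dz/n}M_\tau F(z)
\]
are compatible. They define a vector bundle $\mathcal{E}$ of rank $n$ and degree $d$ on $E_\tau$.
Put $\Theta=H^0(E_\tau,\mathcal{E})$.

For a nonzero $F\in\Theta$, the span of the values of $F$ is invariant under $M_1$ and $M_\tau$.
By Lemma \ref{lem:monodromy}, the components of $F$ are linearly independent.
So $\Wr(F)$ is a nonzero section of $\det\mathcal{E}$.
Thus $\Wr$ is given by $d$ forms of degree $n$ on $\Theta$ with no nontrivial common zero, which implies
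$\dim\Theta\le d$. By the Riemann--Roch theorem, we have $\dim\Theta=d$.

All terms of the vanishing sequences of $F$ are less than $d+n$.
So the Taylor expansions at $p_1,\dots,p_{m_0}$ define a morphism
\[
J\colon\PP(\Theta)\longrightarrow\prod_{k\le m_0}\mathrm{Gr}\bigl(n,\C[z]/(z^{d+n})\bigr).
\]
Let $Y$ be the inverse image of $\prod_k\Omega_{\lambda_k}$, with the reduced structure.
For $F\in Y$, we write $\mathrm{div}\,\Wr(F)=D_0+R(F)$. This defines a morphism
\[
R\colon Y\longrightarrow|(\det\mathcal{E})(-D_0)|\cong\PP^{r-1}
\]
with $R^*\mathcal{O}(1)=\mathcal{O}_Y(n)$. In particular, $R$ is finite.
Each irreducible component of $Y$ has dimension at least $d-1-\deg D_0=r-1$, and hence exactly $r-1$.
If $p_k$ is not in the support of $R(F)$, then the vanishing sequence of $F$ at $p_k$ is exactly
$(a_{k,1},\dots,a_{k,n})$.

\subsection{Transversality}

We test transversality at sections which have base points. Put $t=(n-1)m_0+1$.

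\begin{Lem}\label{lem:transversal}
Let $F\in Y$. Assume that $R(F)$ contains none of $p_1,\dots,p_{m_0}$, and that $F$ vanishes at $t$ distinct
points of $E_\tau$. Then $J$ is transversal at $F$ to the product of the open Schubert cells.
\end{Lem}

\begin{proof}
For each $k\le m_0$, choose linear coordinates on $\C^n$ in which the $i$-th component of $F$ has order
$a_{k,i}$ at $p_k$.
Let $\mathcal{E}'\subset\mathcal{E}$ be the subsheaf of sections whose $i$-th component in these coordinates
has order at least $a_{k,i}$ at $p_k$, for all $i$ and $k$.

Every tangent vector of the $k$-th Grassmannian is represented by a deformation $F+\epsilon G$, where $G$ is a
germ of a section of $\mathcal{E}$ at $p_k$.
If $G$ belongs to $\mathcal{E}'$, this deformation stays in the Schubert cell.
So it is enough to show that $\Theta\to H^0(\mathcal{E}/\mathcal{E}')$ is surjective.
This follows if $H^1(\mathcal{E}')=0$.
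By Serre duality, we have to show that $\mathrm{Hom}(\mathcal{E}',\mathcal{O}_{E_\tau})=0$.

Suppose that $\phi\colon\mathcal{E}'\to\mathcal{O}_{E_\tau}$ is nonzero.
We regard $\phi$ as a meromorphic row vector on $\C$, holomorphic outside the sets $p_k+\Gamma$ ($k\le m_0$).
Since $\Wr(F)\ne0$, there is a smallest $j\le n-1$ such that $\xi:=\phi F^{(j)}$ is not identically zero.
Under translations by $\Gamma$, the vector $F^{(j)}$ transforms as a section of $\mathcal{E}$ modulo
$F,\dots,F^{(j-1)}$. Hence $\xi$ is an elliptic function.
Near $p_k$, the vector $(z-p_k)^jF^{(j)}$ is a section of $\mathcal{E}'$.
So $\xi$ has at most $jm_0\le t-1$ poles, counted with multiplicities.

Now let $F(b)=0$. Then $b$ is none of the $p_k$, since $a_{k,1}=0$. Write $F=(z-b)G$.
The minimality of $j$ gives $\phi G^{(i)}=0$ for $i<j$, so that $\xi=(z-b)\,\phi G^{(j)}$.
Thus $\xi(b)=0$, and $\xi$ has at least $t$ zeros. This is a contradiction.
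\end{proof}

\begin{Prop}\label{prop:degree}
The degree of $Y$ in $\PP(\Theta)$ is $\prod_{k\le m_0}\dim V_{\lambda_k}$.
\end{Prop}

\begin{proof}
By the assumption of Theorem \ref{thm:simple}, the integer $s=r-1-nt$ is non-negative.
Choose distinct points $b_1,\dots,b_t,b'_1,\dots,b'_s$ of $E_\tau\setminus\{p_1,\dots,p_{m_0}\}$.
There is a unique point $b_0'$ such that the divisor
\[
R_0:=n(b_1+\dots+b_t)+b_1'+\dots+b_s'+b_0'
\]
belongs to $|(\det\mathcal{E})(-D_0)|$.
By moving $b_1$, we may assume that $b_0'$ is none of $p_1,\dots,p_{m_0}$.

Let $Y_0$ be an irreducible component of $Y$.
The conditions $F(b_i)=0$ ($1\le i\le t$) and $\Wr(F)(b_i')=0$ ($1\le i\le s$) are $nt+s=r-1$ homogeneous
equations. Since $Y_0$ is projective of dimension $r-1$, they have a solution $F\in Y_0$.
The Wronskian of $F$ has order at least $n$ at each $b_i$. Hence $R(F)=R_0$, and
Lemma \ref{lem:transversal} applies to $F$.

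Transversality is an open condition, so $J$ is transversal to $\prod_k\Omega_{\lambda_k}$ at a general point
of every component of $Y$. Therefore $[Y]=J^*\prod_k[\Omega_{\lambda_k}]$.
Each tautological subbundle pulls back to $\mathcal{O}(-1)^{\oplus n}$.
By \eqref{eq:giambelli}, the degree of $Y$ is $\prod_ks_{\lambda_k}(1,\dots,1)=\prod_k\dim V_{\lambda_k}$.
\end{proof}

\subsection{The number of solutions}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
For a simple source, we have $\dim V_{\lambda_k}=n$.
By Proposition \ref{prop:degree}, the finite morphism $R$ has degree
\[
n^{r-1}\prod_{k\le m_0}\dim V_{\lambda_k}=N.
\]
Since $Y$ is reduced, a general fiber of $R$ consists of $N$ distinct points.
We take such a fiber over a reduced divisor $p_{m_0+1}+\dots+p_m$ which contains none of $p_1,\dots,p_{m_0}$.
At a simple zero of the Wronskian, the vanishing sequence is $(0,1,\dots,n-2,n)$.
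So each $F$ in this fiber is admissible, and $L_F\in\Op(\tau,\bp)$.

Suppose that $L_F=L_{\tilde F}$ for two points of the fiber.
Their Wronskians are sections of the same line bundle with the same divisor, so they are proportional.
Hence $\tilde F=UF$ for a constant matrix $U$.
This matrix commutes with $M_1$ and $M_\tau$, so it is a scalar.
Thus we obtain $N$ distinct operators, and $N$ distinct solutions by Proposition \ref{prop:bijection}.
By Lemma \ref{lem:bezout}, the positions of the simple sources with fewer than $N$ solutions form an analytic
subset, and we have shown that it is proper.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Example ($n=2$, $m=1$, $\gamma_{1,1}=3$)}

This is a classical case of Brioschi and Halphen (see \cite{CLW}).
We have $N=2$, and with $p_1=0$ the operators are $\partial^2-\frac{15}{4}\wp(z)-B$.
For a solution $z^{-3/2}(1+b_2z^2+\cdots)$, the recursion in Lemma \ref{lem:frobenius} gives
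$b_2=-B/4$ and $Bb_2+\frac{3}{16}g_2=0$, that is,
\[
B^2=\tfrac34g_2.
\]
So there are two solutions unless $g_2=0$, in which case there is only one.
Thus exceptional tori do occur in Theorem \ref{thm:count}.

\subsection{Example ($n=3$, $m=1$, $\gamma_{1,1}=1$)}\label{sec:example2}

Let $(\gamma_{1,1},\gamma_{2,1})=(1,d-2)$, where $d\ge5$ is prime to $6$.
We show that $N_{\mathrm{gen}}=N=(d^2-1)/3$.

Here $\lambda_1=(d-1,1,0)$ and the vanishing sequence is $(0,2,d+1)$.
A weight $\nu$ has multiplicity two if all $\nu_i$ are positive, and multiplicity one otherwise.
By the argument of Section \ref{sec:closing}, it is enough to construct two distinct operators in
Lemma \ref{lem:trig} when all $\nu_i$ are positive and $\mu$ is given by \eqref{eq:mu}. Put
\[
\Pi(X)=\prod_{i=1}^3\prod_{s=0}^{\nu_i}(X-\mu_i-s),\qquad
\tilde\Pi(X)=\prod_{i=1}^3\prod_{s=1}^{\nu_i}(X-\mu_i-s),
\]
and write
\[
Q(X):=\prod_i(X-\mu_i)-\prod_i(X-\mu_i-\nu_i)=d\,(X-v_1)(X-v_2).
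\]
Since $Q(X)/\Pi(X)=1/\tilde\Pi(X)-1/\tilde\Pi(X+1)$, the residues of $Q/\Pi$ in each class modulo $\Z$
have sum zero. We set
\[
f_i=\sum_{s=0}^{\nu_i}\frac{\mu_i+s-v_2}{\Pi'(\mu_i+s)}\,x^{\mu_i+s},
\]
which is nonzero because $\nu_i\ge1$.
The relation among the residues says that $(x\frac{d}{dx}-v_1)f_i$ vanishes at $x=1$.
So any linear combination of the $f_i$ which vanishes at $x=1$ has order at least $2$ there.
Since $\deg\Pi=d+3$, the residues of $X^j(X-v_2)/\Pi$ have sum zero for $0\le j\le d$.
So $f_1+f_2+f_3$ has order at least $d+1$ at $x=1$.
Hence Lemma \ref{lem:trig} (2) applies.
The resulting operator determines $v_1$, since some $f_i$ does not vanish at $x=1$.
By exchanging $v_1$ and $v_2$, we obtain two distinct operators provided that $v_1\ne v_2$.

By \eqref{eq:mu}, we have $\mu_i+\nu_i=\mu_{i+1}+d/3$ and $3\sum_i\mu_i^2=\sum_i\nu_i^2-d^2/3$. Therefore
\[
Q\Bigl(X+\frac d6\Bigr)
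=\frac d3\Bigl(3X^2+\frac{d^2}{36}-\frac12\sum_i\mu_i^2\Bigr)
=d\Bigl(X^2+\frac{d^2-2\sum_i\nu_i^2}{36}\Bigr).
\]
Since $d$ is odd, the two roots are distinct, and our assertion follows.
For even $d$ the roots can coincide, as for $d=14$ and $\nu=(1,4,9)$.
In that case this construction does not decide whether $N_{\mathrm{gen}}=N$.

\end{document}
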